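\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\Lie}{\mathcal L}
\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\db}{\overline\partial}
\newcommand{\pd}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\var}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Jst}{J_{st}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

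\title[A short proof of the global Newlander--Nirenberg theorem]
{A short proof of the global Newlander--Nirenberg theorem on $C^2$ domains in complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Gong and Shi on small integrable deformations of the complex structure of a $C^2$ domain $M\Subset\cM$ with $H^1(M,\Theta)=0$. The only estimate for $\db$ that enters the iteration is one from $C^0$ to $C^{1/2}$. All higher regularity comes from a smoothing operator. The argument also sharpens the theorem. It suffices that the Levi form have $n-1$ positive or two negative eigenvalues at each boundary point and that the deformation be small in $\La^{r_0}$ for some $r_0>3/2$. A structure of class $\La^r$ is then embedded by a map of class $\La^{r+1/2}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
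\tableofcontents

\section{Introduction}\label{sec:intro}

Fix a complex manifold $\cM$ of dimension $n\geq2$. We write $\Theta$ for its holomorphic tangent bundle and for the corresponding sheaf. Let $M=\{\rho<0\}\Subset\cM$ be a domain with $C^2$ boundary, and let $\La^r(M)$ be the H\"older--Zygmund space, with $\La^\infty(M)=C^\infty(\ov M)$. Our aim is a short proof of the following result.

\begin{thm}\label{main}
Assume that $H^1(M,\Theta)=0$ and that, at every point of $bM$, the Levi form has either $n-1$ positive or at least two negative eigenvalues. For each $r_0>3/2$ there is $\delta>0$ with the following property. If $A$ defines a formally integrable almost complex structure $H$ on $\ov M$ and $\|A\|_{\La^{r_0}(M)}<\delta$, then there is an embedding $F\colon\ov M\to\cM$ that carries $H$ to the complex structure of $\cM$. Moreover, $F\in\La^{r+1/2}(M)$ for every $r\in[r_0,\infty]$ such that $A\in\La^r(M)$.
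\end{thm}

This contains the main theorem of Gong and Shi \cite[Thm.~1.1]{GS1}, which requires three negative eigenvalues and $r_0>5/2$, and gives $F\in\La^s(M)$ for $s<r+1/2$. The endpoint $s=r+1/2$ answers \cite[Problem~1.5]{GS1}. A more detailed statement is Theorem~\ref{full}.

Here is the terminology. A small $\Theta$-valued $(0,1)$-form $A$ on $\ov M$ is a bundle map $T^{0,1}\to T^{1,0}$, and its graph $H=\{X+AX\colon X\in T^{0,1}\}$ is an almost complex structure. It is \emph{formally integrable} if $[H,H]\subset H$. This amounts to
\begin{equation}\label{MC}
\db A=-\tfrac12[A,A],
\end{equation}
where the coefficients of $[A,A]$ are bilinear in $A$ and its first derivatives. The embedding $F$ is required to satisfy $F_*H=T^{0,1}$.

Near an interior point, such a map exists by the theorem of Newlander and Nirenberg \cite{NN}. The hypothesis on the Levi form is H\"ormander's condition $a_1$ \cite{Ho65}. Under this condition Hamilton \cite{Ha} proved the global theorem for $C^\infty$ boundaries and structures. Local $C^\infty$ results at pseudoconvex boundaries are due to Catlin \cite{Ca} and Hanges--Jacobowitz \cite{HJ}. Finite smoothness was first treated for strongly pseudoconvex $C^2$ domains in $\cc^n$, by Gan--Gong \cite{GG} and then by Shi \cite{Sh}, who reached $r_0>3/2$ and all $s<r+1/2$. The passage to manifolds and to concave boundaries was made in \cite{GS1}. As a step toward the case of two negative eigenvalues, Gong and Shi \cite{GS2} later constructed a homotopy formula on a fixed $a_q$ domain with smoother boundary.

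The proofs in \cite{GG,Sh,GS1} need homotopy operators that gain half a derivative in every space $\La^r$. At a concave boundary these estimates involve high derivatives of $\rho$. For this reason the boundary is smoothed at each step of the iteration in \cite{GS1}, and the regularity of $F$ is recovered afterwards by separate arguments. We replace the whole scale of estimates by its lowest member, for which a $C^2$ boundary is enough. Call a section or a form \emph{admissible} on $\ov D$ if it is continuous on $\ov D$ and its $\db$, taken in the sense of distributions in $D$, extends continuously to $\ov D$.

\begin{thm}\label{linear}
Let $M$ be as in Theorem~$\ref{main}$. There is a constant $C$ such that the following holds on every sufficiently small $C^2$ perturbation $D$ of $M$. For each admissible $\Theta$-valued $(0,1)$-form $\var$ on $\ov D$ there is an admissible section $u$ of $\Theta$ with
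\[
\|u\|_{\La^{1/2}(D)}\leq C\|\var\|_{C^0(\ov D)},\qquad
\|\var-\db u\|_{C^0(\ov D)}\leq C\|\db\var\|_{C^0(\ov D)}.
\]
\end{thm}

The main point of the paper is that Theorem~\ref{linear} implies Theorem~\ref{main}, for all $r$ at once, through one iteration on the fixed domain $M$. We need no higher-order estimates for integral operators, no $\db$-Neumann operators, no flows or infinite compositions of maps, and no smoothing of the boundary. The iteration does not distinguish between convex and concave boundary points.

Most of the tools are borrowed. The kernels behind Theorem~\ref{linear}, their estimates, and their patching into a formula with compact remainder are classical; see Henkin--Romanov \cite{HR}, Henkin--Leiterer \cite{HL84,HL88}, and also \cite{GS2}. One qualitative lemma uses Grauert's bumps \cite{Gr} and Hartogs discs, both of which also appear in \cite{GS1}. The use of \eqref{MC} to make the error of an approximate $\db$-solution quadratic goes back to Webster \cite{We}. Our smoothing operator is essentially that of \cite{Sh,GS1}, with a kernel of Stein--Rychkov type \cite{St,Ry}, and its commutator estimate is a form of Friedrichs' lemma \cite{Fr}. The iteration is of Nash--Moser type \cite{Mo}. As in H\"ormander's version \cite{Ho76}, the exact regularity of the solution is read off from the sizes of the corrections.

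The bound $r_0>3/2$ keeps the approximate images of $M$ close to $M$ in the $C^2$ sense. We leave open the following question, which Shi \cite{Sh} raised for domains in $\cc^n$.

\begin{prob}
Does Theorem~\ref{main} hold for every $r_0>1$?
\end{prob}

\section{Outline of the paper}\label{sec:outline}

Section~\ref{sec:prelim} fixes the norms and constructs a smoothing operator $S_t$ that uses only values inside $M$. In Section~\ref{sec:pull} we write the problem as $\cJ(f)=J$. Here $J$ is the given structure, $f$ is a vector field, and $\cJ(f)$ is the pull-back of the standard structure by $\exp f$.

Sections~\ref{sec:local} and~\ref{sec:global} prove Theorem~\ref{linear}. Local formulas for compactly supported forms give a global formula with a compact remainder. An argument by contradiction removes the remainder, uniformly in the domain.

In Section~\ref{sec:step} we solve the linearized equation approximately for the error $E=J-\cJ(f)$ and smooth the solution at scale $t$. The resulting correction $v$ satisfies
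\[
\cJ(f+v)=\cJ(f)+S_tE+R,
\]
where, apart from quadratic terms, $R$ is smaller than $E$ by a factor $t^{1/2}$ in the sup norm.

In Section~\ref{sec:conv} we let $t$ run through a geometric sequence. A crude bound for a very high derivative of $R$ loses a factor $t^{-1/2}$. By interpolation, any fixed number of derivatives of $R$ therefore still gain $t^{1/4}$. Thus the iteration is a small perturbation of the linear recursion $E\mapsto E-S_tE$, and the error decays like $t^r$ when $J\in\La^r$. This rate gives $f\in\La^{r+1/2}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coordinate charts and norms}
From now on $M$ is as in Theorem~\ref{main}. Its boundary is the disjoint union of two compact sets: $b^+M$, where the Levi form is positive definite, and $b^-M$, where it has at least two negative eigenvalues. We take $\rho\in C^2(\cM)$, with $d\rho\neq0$ on $\{\rho=0\}$ and $\rho=1$ outside a compact set. Replacing $\rho$ near $b^\pm M$ by $\rho\pm C\rho^2$ with $C$ large, we may assume that
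\begin{equation}\label{hess}
\begin{gathered}
\text{the full complex Hessian of $\rho$ is positive definite on $b^+M$}\\
\text{and has at least three negative eigenvalues on $b^-M$.}
\end{gathered}
\end{equation}

Cover $\ov M$ by finitely many holomorphic coordinate balls $U_\nu$ whose coordinates extend past their closures. We require that either $\ov{U_\nu}\subset M$, or
\begin{equation}\label{inward}
\pd\rho/\pd x^i<0\quad\text{on }\ov{U_\nu},\qquad i=1,\dots,2n,
\end{equation}
where the $x^i$ are the real coordinates. Near a boundary point, \eqref{inward} is achieved by a complex linear change of coordinates. Fix real $\chi_\nu\in C_0^\infty(U_\nu)$ with $\sum\chi_\nu^2=1$ on a neighborhood $\cU$ of $\ov M$. An \emph{$\ve$-perturbation} of $M$ is a domain $D=\{\tilde\rho<0\}$, where $\tilde\rho-\rho$ has compact support in $\cU$ and $C^2$ norm at most $\ve$.

Let $u$ be a tensor field on an open set $D\subset\cU$. In each chart we identify $u$ with its components. For an integer $k\geq0$, let $\|u\|_{D,k}$ be the supremum of their partial derivatives of order at most $k$ on the sets $D\cap U_\nu$. For $s=k+\beta$ with $0<\beta\leq1$, the norm of $\La^s(\rr^{2n})$ is
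\[
\|g\|_{C^k}+\sup_{h\neq0}|h|^{-\beta}\|\Delta_h^2\nabla^kg\|_{C^0},
\]
where $\Delta_h^2$ is the second difference. We put
\[
|u|_{D,s}=\|u\|_{\La^s(D)}=\inf\max_\nu\|\chi_\nu\tilde u\|_{\La^s(\rr^{2n})},
\]
the infimum being over all extensions $\tilde u$ of $u$. On $M$ this is equivalent to the intrinsic norm used in \cite{GS1}; see \cite{Di}. For $s=1/2$ it is equivalent to the usual H\"older norm, uniformly in $D$, because a H\"older function extends from any set with the same H\"older constant. We omit the subscript $D$ when $D=M$.

\subsection{Convexity of norms}
By Stein's theorem \cite[Ch.~VI]{St}, smooth tensor fields on $\ov M$ extend linearly to smooth fields supported in a fixed compact subset of $\cU$, and the extension is bounded in every $C^k$ norm. In particular, $|u|_k\leq C_k\|u\|_k$ for $k\geq1$. We use the standard inequalities
\begin{align}
\|u\|_k&\leq C_l\|u\|_0^{1-k/l}\|u\|_l^{k/l},\qquad 0\leq k\leq l,\label{interp}\\
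\|\Psi(\cdot,u)\|_l&\leq C_l(1+\|u\|_l),\label{moser}
\end{align}
where $\Psi$ is smooth and $u$ has values in a fixed compact set; see \cite[App.~A]{Ho76}. We also use that $\La^s$ is a Banach algebra and is preserved by composition on the left with smooth maps.

\begin{lemma}\label{series}
Let $s>1$ and $t_j=\tau\theta^j$ with $0<\tau,\theta<1$. Suppose that $v_j$ are smooth on $\ov M$ and $\|v_j\|_k\leq C_kt_j^{s-k}$ for all $k\geq1$. Then $\sum_{j\geq0}v_j\in\La^s(M)$.
\end{lemma}
\begin{proof}
Extend the $v_j$ and write $s=k+\beta$ with $k\geq1$ and $0<\beta\leq1$. The series converges in $C^k$, and
\[
\sum_j|\Delta_h^2\nabla^kv_j|\leq C\sum_j\min\bigl(t_j^\beta,|h|^2t_j^{\beta-2}\bigr)\leq C'|h|^\beta.\qedhere
\]
\end{proof}

\subsection{Smoothing operators}
Fix a real Schwartz function $\mu$ on $\rr^{2n}$ with
\[
\supp\mu\subset[1,\infty)^{2n},\qquad\int\mu\,dy=1,\qquad\int y^\alpha\mu(y)\,dy=0\quad(\alpha\neq0).
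\]
In one variable, a continuous rapidly decreasing function with these properties is given in \cite[Ch.~VI, \S3.2]{St}. Its multiplicative convolution with a function in $C_0^\infty((1,2))$ of integral one is Schwartz and has the same properties. We take $\mu$ to be the tensor product of $2n$ copies. For $0<t\leq1$ set
\[
\mu_tg(x)=\int g(x+ty)\mu(y)\,dy,\qquad S_tu=\sum_\nu\chi_\nu\,\mu_t(\chi_\nu u).
\]
The $\nu$th term is computed componentwise in $U_\nu$, with $\chi_\nu u$ extended by zero to $\rr^{2n}$. If $u$ is continuous on $\cM$, then $S_tu$ is smooth on $\cM$.

Suppose that $x\in\ov M\cap U_\nu$, $y\in\supp\mu$ and $x+ty\in U_\nu$. Then $x+ty\in M$, by \eqref{inward} and the convexity of $U_\nu$. Hence \emph{the restriction of $S_tu$ to $\ov M$ depends only on $u|_M$}. We may therefore apply $S_t$ to fields on $\ov M$, using any extension that is convenient.

\begin{lemma}\label{smooth}
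For $s>0$ and integers $k\geq0$, with constants independent of $t$,
\begin{align}
\|S_tu\|_k&\leq C_kt^{-k}\|u\|_0,\label{S0}\\
\|S_tu\|_k&\leq C_{k,s}t^{s-k}|u|_s\qquad\text{if }k>s,\label{S1}\\
\|u-S_tu\|_k&\leq C_{k,s}t^{s-k}|u|_s\qquad\text{if }k<s.\label{S2}
\end{align}
There is also $\gamma\geq1$, independent of $m$ and $t$, such that for smooth $u$ and all $m\geq1$
\begin{equation}\label{S3}
\|u-S_tu\|_m\leq\gamma^m\|u\|_m+C_m\|u\|_0.
\end{equation}
\end{lemma}
\begin{proof}
For \eqref{S0}, let the derivatives fall on $\mu$.

Since $\sum\chi_\nu^2=1$, it is enough to prove \eqref{S1} and \eqref{S2} for $\mu_t$ and a function $g$ of norm one in $\La^s(\rr^{2n})$. A smooth cut-off at frequency $1/t$ gives the usual splitting $g=g'+g''$, with $\|g'\|_k\leq Ct^{s-k}$ for $k<s$ and $\|g''\|_l\leq C_lt^{s-l}$ for $l>s$. Both estimates now follow from
\[
\|\mu_tg'\|_k\leq Ct^{-k}\|g'\|_0,\quad\|\mu_tg''\|_k\leq C\|g''\|_k,\quad
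\|g''-\mu_tg''\|_k\leq Ct^{l-k}\|g''\|_l.
\]
The last inequality, for $l>k$, comes from Taylor's formula and the moment conditions.

For \eqref{S3}, let the derivatives fall on $\chi_\nu u$. In the chart $U_\nu$, the derivatives of order at most $m$ of $\chi_\nu\mu_t(\chi_\nu u)$ are bounded on $\ov M$ by $\|\mu\|_{L^1}\|u\|_m+C_m\|u\|_{m-1}$. In another chart, the derivatives of order $m$ are multiplied by $m$ Jacobian matrices and one transition matrix, up to terms of lower order. Therefore
\[
\|S_tu\|_m\leq\gamma_1^m\|u\|_m+C'_m\|u\|_{m-1}
\]
with $\gamma_1$ independent of $m$. By \eqref{interp}, the last term is at most $\|u\|_m+C''_m\|u\|_0$. Take $\gamma=\gamma_1+2$.
\end{proof}

\begin{lemma}\label{fried}
Let $L$ be a first-order linear differential operator between tensor bundles, with coefficients smooth on $\ov M$. Suppose that $u$ and $Lu$ are continuous on $\ov M$. Then $\|LS_tu-S_tLu\|_0\to0$ as $t\to0$. If $u\in\La^{1/2}(M)$, then
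\[
\|LS_tu-S_tLu\|_0\leq Ct^{1/2}|u|_{1/2},
\]
where $C$ depends on $L$ only through the $C^1$ norms of its coefficients.
\end{lemma}
\begin{proof}
Extend $u$ and the coefficients. In $U_\nu$ write $L=\sum a^i\pd_i+b$, $\chi=\chi_\nu$ and $\chi'=\sum a^i\pd_i\chi$. The $\nu$th term of $LS_tu-S_tLu$ is
\[
\chi'\mu_t(\chi u)+\chi\,\mu_t(\chi'u)+\chi\,[L,\mu_t](\chi u).
\]
Let $|u|_{1/2}\leq1$. The first two terms add up to $2\chi\chi'u+O(t^{1/2})$. The sum of $2\chi\chi'u$ over $\nu$ vanishes, because $\sum\chi_\nu^2=1$. For the third term put $g=\chi u$. Clearly $[b,\mu_t]g=O(t)$, and integration by parts gives
\[
[a^i\pd_i,\mu_t]g(x)=\int\frac{\pd}{\pd y^i}\Bigl(\mu(y)\frac{a^i(x+ty)-a^i(x)}t\Bigr)\bigl(g(x+ty)-g(x)\bigr)\,dy.
\]
The first factor is bounded by $C(|\mu(y)|+|y||\nabla\mu(y)|)$ and the second by $C|ty|^{1/2}$. This proves the estimate. If $u$ is only continuous, the same formulas and dominated convergence give $o(1)$ in place of $O(t^{1/2})$.
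\end{proof}

\section{Estimates of the pulled-back structures}\label{sec:pull}

\subsection{Almost complex structures as endomorphisms}
Let $\Jst$ be the complex structure tensor of $\cM$. The graph of a small form $A$ is the $(-i)$-eigenbundle of the real tensor
\begin{equation}\label{JA}
J=(I+A+\ov A)\Jst(I+A+\ov A)^{-1},
\end{equation}
where $A$ is extended by zero on $T^{1,0}$. Conversely, let $J=\Jst+E$ be an almost complex structure with $E$ small. Its $(-i)$-eigenbundle is the graph of a form $A$, and the equation $J(X+AX)=-i(X+AX)$ says that
\begin{equation}\label{EA}
E=-2iA-EA,\quad\text{that is,}\quad A=-(2iI+E)^{-1}E\qquad\text{on }T^{0,1}.
\end{equation}

Let $W=Z+\ov Z$ be a real vector field, with $Z$ of type $(1,0)$, and let $\Lie_W$ be the Lie derivative. For $X=\pd/\pd\bar z_j$ we have
\[
(\Lie_W\Jst)X=[W,\Jst X]-\Jst[W,X]=(iI+\Jst)\frac{\pd W}{\pd\bar z_j}.
\]
Hence
\begin{equation}\label{Lie}
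\Lie_W\Jst=2i\,\db Z\qquad\text{on }T^{0,1}.
\end{equation}

\subsection{Exponential maps of vector fields}
Fix a smooth Riemannian metric on $\cM$. For a real vector field $f$ on $\ov M$ that is small in $C^1$, put
\[
F(x)=\exp_xf(x),\qquad\cJ(f)=F^*\Jst=(dF)^{-1}\Jst\,dF.
\]
Then $F$ is an embedding. It carries $J$ to $\Jst$ exactly when $\cJ(f)=J$.

In a chart, $\cJ(f)=\Psi(x,f,\nabla f)$ with $\Psi$ smooth. Let $f$ and $f+v$ be smooth, with $C^2$ norms at most a small constant $\ve_1$. The linearization $L_f$ of $\cJ$ at $f$ is a first-order operator whose coefficients are smooth and uniformly bounded in $C^1$. By \eqref{moser} and Taylor's formula,
\begin{gather}
\|\cJ(f)\|_l\leq C_l(1+\|f\|_{l+1}),\label{Jhigh}\\
\|\cJ(f+v)-\cJ(f)-L_fv\|_0\leq C\|v\|_1^2.\label{Jquad}
\end{gather}
Differentiating the maps $\exp(f+su)\circ F^{-1}$ at $s=0$, we find
\begin{equation}\label{Lf}
L_fu=F^*(\Lie_W\Jst),\qquad\text{where}\quad W(F(x))=(d\exp_x)_{f(x)}u(x).
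\end{equation}
This is an identity between differential operators with smooth coefficients, so it also holds for continuous $u$ in the sense of distributions. The correspondence $u\leftrightarrow W$ is bijective, and the $\La^{1/2}$ norms of $u$ and $W$ are uniformly comparable.

Finally, extending $f$ turns $F$ into a diffeomorphism of $\cM$, and $F(M)=\{\rho\circ F^{-1}<0\}$. Since $\nabla^2\rho$ is uniformly continuous, $\rho\circ F^{-1}\to\rho$ in $C^2$ as $\|f\|_2\to0$. Thus, for any given $\ve>0$, the domain $F(M)$ is an $\ve$-perturbation of $M$ once $\ve_1$ is small enough.

\section{Local homotopy formulas}\label{sec:local}

\begin{lemma}\label{coord}
Each $p\in bM$ is the center of a holomorphic coordinate ball $U\subset\cU$ for which there are $c,\lambda,\ve>0$ with the following property. If $\tilde\rho$ defines an $\ve$-perturbation of $M$, then on $U$ its real Hessian satisfies, for all $w\in\cc^n$,
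\begin{alignat}{2}
\tfrac12\nabla^2\tilde\rho(w,w)&\geq c|w|^2&\qquad&\text{if }p\in b^+M,\label{cvx}\\
\tfrac12\nabla^2\tilde\rho(w,w)&\leq-c|w|^2+\lambda\sum_{j>3}|w_j|^2&&\text{if }p\in b^-M.\label{ccv}
\end{alignat}
\end{lemma}
\begin{proof}
Diagonalize the complex Hessian of $\rho$ at $p$, with the negative eigenvalues first. Since $\pd\rho(p)\neq0$, a quadratic change of coordinates tangent to the identity makes all $\rho_{z_jz_k}(p)$ vanish. Then $\frac12\nabla^2\rho(p)$ is the complex Hessian. The lemma follows from \eqref{hess} and continuity.
\end{proof}

\begin{prop}\label{local}
Each $p\in\ov M$ is the center of a coordinate ball $U'$ for which there are $\ve,C>0$ with the following property. For every $\ve$-perturbation $D=\{\tilde\rho<0\}$ there are linear operators $T_q$, $q=1,2$, defined on continuous scalar $(0,q)$-forms on $\ov D$ with compact support in $\ov D\cap U'$, such that:
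\begin{enumerate}
\item[(a)] $\var=\db T_1\var+T_2\db\var$ on $D\cap U'$ when $\var$ is admissible;
\item[(b)] $|T_1\var|_{D\cap U',1/2}\leq C\|\var\|_{D,0}$;
\item[(c)] each coefficient of $T_2\psi$ has the form $h_0+\sum h_{jk}\tilde\rho_{z_j\bar z_k}$, where $h_0$ and the $h_{jk}$ have norm at most $C\|\psi\|_{D,0}$ in $\La^{1/2}(D\cap U')$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $p\in bM$. Take $U$ from Lemma~\ref{coord}, to be shrunk below, and let $U'$ be the concentric ball of half the radius.

\emph{The formula.} For $z,\zeta\in U$ put $w=\zeta-z$. If $p\in b^+M$, let $g_j=\tilde\rho_{z_j}(\zeta)$ for all $j$. If $p\in b^-M$, let
\[
g_j=\tilde\rho_{z_j}(z)\quad(j\leq3),\qquad g_j=\tilde\rho_{z_j}(z)+\lambda\ov{w_j}\quad(j>3).
\]
Set $\Phi=g\cdot w$. In both cases Taylor's formula and Lemma~\ref{coord} give $2\RE\Phi\geq\tilde\rho(\zeta)-\tilde\rho(z)+c|w|^2$. Hence, for $z\in D\cap U$, $\zeta\in bD\cap U$ and $d=|\tilde\rho(z)|$,
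\begin{equation}\label{Phi}
C^{-1}\bigl(d+|\IM\Phi|+|w|^2\bigr)\leq|\Phi|\leq C|w|.
\end{equation}
With $\db$ acting in both $z$ and $\zeta$, define
\begin{gather*}
\om^0=\frac{\ov w\cdot d\zeta}{2\pi i|w|^2},\qquad\om^1=\frac{g\cdot d\zeta}{2\pi i\,\Phi},\qquad\Om^j=\om^j\wedge(\db\om^j)^{n-1},\\
\Om^{01}=\om^0\wedge\om^1\wedge\sum_{a+b=n-2}(\db\om^0)^a\wedge(\db\om^1)^b.
\end{gather*}
A subscript $q$ denotes the part of degree $q$ in $d\bar z$. Note that
\begin{equation}\label{CF}
\om^1\wedge(\db\om^1)^b=(2\pi i\,\Phi)^{-b-1}(g\cdot d\zeta)\wedge\Bigl(\sum\db g_j\wedge d\zeta_j\Bigr)^b,
\end{equation}
and similarly for $\om^0$. The Koppelman--Leray formula (\cite[\S1.12]{HL84}, \cite[Ch.~11]{CS}) states that on $D\cap U$
\begin{gather}
\var=\db T_1\var+T_2\db\var\pm\int_{bD}\Om^1_1\wedge\var,\label{KL}\\
T_q\psi=\pm\int_D\Om^0_{q-1}\wedge\psi\pm\int_{bD}\Om^{01}_{q-1}\wedge\psi,\nonumber
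\end{gather}
with universal signs that play no role here. It is the Bochner--Martinelli--Koppelman formula, with the boundary term rewritten by means of $\db\Om^{01}=\Om^0-\Om^1$ and Stokes' theorem on $bD$. In particular, $g$ is needed only for $\zeta$ near $bD\cap\supp\var$. The formula passes from smooth data to ours in the sense of distributions. Indeed, $g$ can be approximated in $C^1$, and $\var$ and $\db\var$ can be approximated uniformly by translating inward and mollifying.

By \eqref{CF}, the kernel $\Om_1^1$ contains the factor
\[
\Bigl(\sum\db_zg_j\wedge d\zeta_j\Bigr)\wedge\Bigl(\sum\db_\zeta g_j\wedge d\zeta_j\Bigr)^{n-2}.
\]
If $p\in b^+M$, the first sum is zero. If $p\in b^-M$, the second sum is $\lambda\sum_{j>3}d\bar\zeta_j\wedge d\zeta_j$. It has only $n-3$ terms, so its $(n-2)$th power is zero. Thus $\Om^1_1=0$, and (a) follows from \eqref{KL}.

\emph{The estimates.} The integrals over $D$ are convolutions of bounded, compactly supported functions with kernels that are homogeneous of degree $1-2n$ and smooth away from $0$. They are bounded in $\La^{1/2}$ by $C\|\psi\|_{D,0}$.

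The coefficients of $\Om_0^{01}$ are sums of terms
\[
\kappa(z,\zeta)=\frac{a(z,\zeta)\,\ov{w_i}}{\Phi^k|w|^{2(n-k)}},\qquad1\leq k\leq n-1.
\]
Here $a$ is a constant times a product of a component of $g$ and entries of $\db_\zeta g$, so $a$ and $\nabla_za$ are bounded. The terms of $\Om_1^{01}$ may have one more factor, an entry of $\db_zg$. That factor is zero or is a constant plus some $\tilde\rho_{z_j\bar z_l}(z)$, and it can be taken out of the integral. So (b) and (c) reduce to a $\La^{1/2}$ bound for $h(z)=\int_{bD\cap U}\kappa(z,\zeta)\phi(\zeta)\,dS(\zeta)$ when $|\phi|\leq1$. By \eqref{Phi},
\[
|\kappa|\leq C|\Phi|^{-1}|w|^{3-2n},\qquad|\nabla_z\kappa|\leq C|\Phi|^{-2}|w|^{3-2n}.
\]

Let $\Pi$ be the orthogonal projection onto $\ker\pd\rho(p)\cong\rr^{2n-2}$. If $U$ and $\ve$ are small, the differential of $\zeta\mapsto(\tilde\rho(\zeta),\IM\Phi,\Pi w)$ is uniformly close on $U$ to the invertible map $(2\RE\pd\rho(p),\IM\pd\rho(p),\Pi)$. Hence $(\IM\Phi,\Pi w)$ are uniformly bi-Lipschitz coordinates on $bD\cap U$. Using \eqref{Phi} and polar coordinates in $\Pi w$, we get
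\[
\int_{bD\cap U}\frac{dS}{|\Phi|^j|w|^{2n-3}}\leq C\int_0^1\!\!\int_0^1\frac{dy\,dx}{(d+y+x^2)^j}\leq
\begin{cases}C,&j=1,\\ Cd^{-1/2},&j=2.\end{cases}
\]
Thus $|h|\leq C$ and $|\nabla h|\leq C\dist(\cdot,bD)^{-1/2}$ on $D\cap U$. The Hardy--Littlewood lemma gives $|h|_{D\cap U',1/2}\leq C$, uniformly in $D$.

If $p\in M$, take $U'\Subset M$ and $\ve$ so small that $U'\subset D$. The same proof applies, without the boundary integrals.
\end{proof}

\section{Globalizing local homotopy formulas via compactness}\label{sec:global}

\subsection{Hartogs discs and Grauert bumping}
The hypothesis $H^1(M,\Theta)=0$ is used only in the next lemma, which requires no uniformity in the domain. We recall Henkin's theorem for a bounded strictly convex $C^2$ domain $G\subset\cc^n$ \cite[Ch.~2]{HL84}: every $\db$-closed $(0,1)$-form $\var$ that is continuous on $\ov G$ equals $\db v$ for some $v\in C^0(\ov G)$ with $\sup|v|\leq C_G\sup|\var|$.

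\begin{lemma}\label{approx}
Let $\psi$ be a $\Theta$-valued $(0,1)$-form that is continuous on $\ov M$ and $\db$-closed in $M$. For every $\eta>0$ there is a smooth section $u$ of $\Theta$ on $\cM$ with $\|\psi-\db u\|_0<\eta$.
\end{lemma}
\begin{proof}
It suffices to find an admissible $u$ on $\ov M$ with this property. Indeed, $S_tu$ is then smooth on $\cM$, and $\db S_tu\to\db u$ uniformly on $\ov M$ by Lemma~\ref{fried}.

On small balls in $M$ the equation $\db u=\psi$ has continuous solutions. Their differences form a holomorphic cocycle, which splits since $H^1(M,\Theta)=0$. So there is a continuous solution $u_0$ on the open set $M$.

We claim that $u_0$ extends continuously to $b^-M$. Near $p\in b^-M$, in the coordinates of Lemma~\ref{coord}, choose a continuous unit vector $a=a(z)$ with $\sum\rho_{z_j}(z)a_j(z)=0$ and $a_j(p)=0$ for $j>3$. By \eqref{ccv} there is $b>0$ such that
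\[
\rho(z+\xi a)\leq\rho(z)-\tfrac c2|\xi|^2\qquad\text{for $z$ near $p$ and $\xi\in\cc$, $|\xi|\leq b$}.
\]
For $z\in M$, the Cauchy--Green formula on this disc, applied first to mollifications of $u_0$, gives
\[
u_0(z)=\frac1{2\pi}\int_0^{2\pi}u_0(z+be^{i\vartheta}a)\,d\vartheta-\frac1\pi\int_{|\xi|<b}\sum_j\psi_{\bar j}(z+\xi a)\,\ov{a_j}\,\frac{dV(\xi)}\xi.
\]
For $z\in\ov M$ near $p$, the discs lie in $\ov M$ and their boundary circles lie in a compact subset of $M$. So the right side is continuous on $\ov M$ near $p$, which proves the claim.

We turn to $b^+M$. Choose concentric balls $U_i''\Subset U_i'\Subset U_i$, $1\leq i\leq N$, centered on $b^+M$, such that \eqref{cvx} holds on $U_i$ and the $U_i''$ cover $b^+M$. Take $0\leq\beta_i\in C_0^\infty(U_i'')$ with $\sum\beta_i>0$ on $b^+M$. For a small fixed $\ve>0$, set
\[
\rho_i=\rho+\ve\sum_{l>i}\beta_l,\qquad M_i=\{\rho_i<0\},\qquad0\leq i\leq N.
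\]
We prove by induction that $\psi$ is a uniform limit on $\ov{M_i}$ of forms $\db u$ with $u$ admissible on $\ov{M_i}$. For $i=0$ we can use $u_0$, because $\ov{M_0}\subset M\cup b^-M$. The case $i=N$ proves the lemma.

Let $u$ be admissible on $\ov{M_{i-1}}$, with $|\psi-\db u|\leq\eta$ there. Fix a smooth convex function $\phi\geq0$ that vanishes on $U_i'$ and is large near $bU_i$. Then
\[
G=\{z\in U_i\colon\rho_{i-1}+\phi<0\}\subset G'=\{z\in U_i\colon\rho_i+\phi<0\}
\]
are strictly convex $C^2$ domains. They lie in $M_{i-1}$ and $M_i$ respectively, and coincide with these domains in $U_i'$. By Henkin's theorem, solve $\db v'=\psi$ on $\ov{G'}$, and solve $\db v=\psi-\db u$ on $\ov G$ with $|v|\leq C\eta$. The map $v'-u-v$ is holomorphic in the convex domain $G$ and continuous on $\ov G$. By dilation and the Oka--Weil theorem, it is a uniform limit on $\ov G$ of holomorphic polynomial maps. Subtracting one of these from $v'$, we may assume that $|v'-u|\leq2C\eta$ on $\ov G$.

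Fix $\chi\in C_0^\infty(U_i')$ with $\chi=1$ near $\ov{U_i''}$. Since $M_i$ and $M_{i-1}$ agree outside $U_i''$, the section $u'=(1-\chi)u+\chi v'$ is admissible on $\ov{M_i}$, and
\[
\psi-\db u'=(1-\chi)(\psi-\db u)-(v'-u)\,\db\chi.
\]
This is bounded by $C'\eta$ with $C'$ independent of $\eta$, which completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{linear}}
Cover $\ov M$ by finitely many balls $U_i'$ from Proposition~\ref{local}, and let $T_1^i,T_2^i$ be the corresponding operators, acting componentwise. Take $\phi_i\in C_0^\infty(U_i')$ with $\sum\phi_i^2=1$ near $\ov M$. Apply the local formula to $\phi_i\var$, multiply by $\phi_i$, and sum. On every small perturbation $D$, and for every admissible $\var$, this gives
\begin{equation}\label{param}
\var=\db P\var+Q\db\var+\cK\var,
\end{equation}
where
\begin{gather*}
P\var=\sum\phi_iT^i_1(\phi_i\var),\qquad Q\psi=\sum\phi_iT^i_2(\phi_i\psi),\\
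\cK\var=\sum\bigl(\phi_iT^i_2(\db\phi_i\wedge\var)-T^i_1(\phi_i\var)\,\db\phi_i\bigr).
\end{gather*}
The operators $P\colon C^0\to\La^{1/2}$ and $Q,\cK\colon C^0\to C^0$ are bounded uniformly in $D$. By \eqref{param}, $P\var$ is admissible.

We first prove a weaker assertion: there are $\ve_0,C_0>0$ such that, on every $\ve_0$-perturbation $D$, each admissible $\var$ admits an admissible $u$ with
\begin{equation}\label{half}
|u|_{D,1/2}\leq C_0\|\var\|_{D,0},\qquad\|\var-\db u\|_{D,0}\leq\tfrac12\|\var\|_{D,0}+C_0\|\db\var\|_{D,0}.
\end{equation}
Suppose not. For each large $k$ there are then a $(1/k)$-perturbation $D_k=\{\rho_k<0\}$ and an admissible $\var_k$ with $\|\var_k\|_{D_k,0}=1$ for which \eqref{half}, with $C_0=k$, has no solution. Testing $u=0$ shows that $\|\db\var_k\|_{D_k,0}\to0$.

Let $P_k,Q_k,\cK_k$ be the operators on $D_k$. By parts (b) and (c) of Proposition~\ref{local} and the uniform convergence of $\nabla^2\rho_k$, the forms $\cK_k\var_k$ extend to a bounded equicontinuous sequence on $\cM$, supported in a fixed compact set. Pass to a subsequence that converges uniformly to a form $\psi$. By \eqref{param},
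\begin{equation}\label{limit}
\|\var_k-\db P_k\var_k-\psi\|_{D_k,0}\to0.
\end{equation}
Every compact subset of $M$ lies in $D_k$ for large $k$, and $\db\var_k\to0$. Hence $\db\psi=0$ in $M$. Lemma~\ref{approx} gives a smooth $u$ with $|\psi-\db u|<1/4$ on $\ov M$. By continuity, $\|\psi-\db u\|_{D_k,0}<1/3$ for large $k$. The sections $P_k\var_k+u$ are bounded in $\La^{1/2}(D_k)$. By \eqref{limit}, they satisfy \eqref{half} for $\var_k$ with $C_0=k$ when $k$ is large. This is a contradiction.

Now fix $D$ and $\var$, and put $\var^0=\var$. As long as $\|\var^j\|_{D,0}>4C_0\|\db\var\|_{D,0}$, apply \eqref{half} to $\var^j$ to obtain $u^j$, and set $\var^{j+1}=\var^j-\db u^j$. Since $\db\var^j=\db\var$, each step reduces the sup norm by a factor $3/4$. So $u=\sum u^j$ satisfies $|u|_{D,1/2}\leq4C_0\|\var\|_{D,0}$. If the process stops, then $\|\var-\db u\|_{D,0}\leq4C_0\|\db\var\|_{D,0}$. If it does not, then $\db u=\var$. \qed

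\section{Estimates for one step of the iteration}\label{sec:step}

Let $J$ be a formally integrable almost complex structure of class $C^1$ on $\ov M$.

\begin{prop}\label{step}
There are positive constants $\ve_1$, $C$ and $C_k$, independent of $J$, with the following property. Let $f$ be a smooth real vector field on $\ov M$, let $E=J-\cJ(f)$, and assume that $\|f\|_2\leq\ve_1$ and $\|E\|_0\leq\ve_1$. For $0<t\leq1$ put $e=\|E\|_0+t\|E\|_1$. Then there is a smooth real vector field $v$ on $\ov M$ with
\begin{equation}\label{vk}
\|v\|_k\leq C_k\,t^{1/2-k}e,\qquad k\geq1.
\end{equation}
If also $\|f+v\|_2\leq\ve_1$, then $R=\cJ(f+v)-\cJ(f)-S_tE$ satisfies
\begin{equation}\label{R0}
\|R\|_0\leq C\bigl(t^{1/2}e+t^{-1}e^2\bigr).
\end{equation}
\end{prop}
\begin{proof}
Let $F=\exp f$. Take $\ve_1$ so small that Section~\ref{sec:pull} applies and Theorem~\ref{linear} holds on $D=F(M)$. The structure $F_*J=\Jst+E'$, where $E'=F_*E$, is formally integrable on $\ov D$. Let $B$ be the $(0,1)$-form that defines it. By \eqref{EA} and \eqref{MC},
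\[
\|B\|_{D,k}\leq C\|E\|_k\quad(k=0,1),\qquad\|\db B\|_{D,0}\leq C\|E\|_0\|E\|_1\leq Ct^{-1}e^2.
\]
Theorem~\ref{linear}, applied to $-B$, gives an admissible $(1,0)$-field $Z$ with
\[
|Z|_{D,1/2}\leq Ce,\qquad\|B+\db Z\|_{D,0}\leq Ct^{-1}e^2.
\]
Put $W=Z+\ov Z$. By \eqref{Lie} and \eqref{EA},
\[
\Lie_W\Jst-E'=2i(\db Z+B)+E'B\qquad\text{on }T^{0,1}.
\]
The left side is a real tensor, so it is determined by this restriction. Let $u$ correspond to $W$ as in \eqref{Lf}. Pulling back by $F$, we see that $L_fu$ is continuous on $\ov M$ and
\begin{equation}\label{u}
|u|_{1/2}\leq Ce,\qquad\|L_fu-E\|_0\leq Ct^{-1}e^2.
\end{equation}

Set $v=S_tu$. Then \eqref{vk} follows from \eqref{S1}. Moreover,
\[
R=\bigl(\cJ(f+v)-\cJ(f)-L_fv\bigr)+\bigl(L_fS_tu-S_tL_fu\bigr)+S_t(L_fu-E).
\]
The first term is at most $Ct^{-1}e^2$ by \eqref{Jquad} and \eqref{vk}. The second is at most $Ct^{1/2}e$ by Lemma~\ref{fried}. The third is at most $Ct^{-1}e^2$ by \eqref{S0} and \eqref{u}.
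\end{proof}

\section{The convergence of the iteration}\label{sec:conv}

With $\gamma$ from \eqref{S3}, fix $\theta=1/(2\gamma)$. Put $t_j=\tau\theta^j$, where $\tau\in(0,1)$ will be chosen below. Starting from $f_0=0$, define
\[
J_j=\cJ(f_j),\qquad E_j=J-J_j,\qquad e_j=\|E_j\|_0+t_j\|E_j\|_1,\qquad f_{j+1}=f_j+v_j,
\]
where $v_j$ is given by Proposition~\ref{step} for $f_j$ and $t_j$. We say that step $j$ is \emph{defined} if $\|f_j\|_2$, $\|E_j\|_0$ and $\|f_{j+1}\|_2$ are at most $\ve_1$. In that case the remainder $R_j$ is smooth, and
\begin{align}
J_{j+1}&=(I-S_{t_j})J_j+S_{t_j}J+R_j,\label{recJ}\\
E_{j+1}&=(I-S_{t_j})J-(I-S_{t_j})J_j-R_j.\label{recE}
\end{align}
The next lemma gives both the convergence and the regularity.

\begin{lemma}\label{gain}
Let $3/2\leq\sigma\leq s\leq\sigma+1/4$, $K\geq1$ and $J\in\La^s(M)$. Suppose that steps $0,\dots,N$ are defined and that $e_j\leq Kt_j^\sigma$ for $0\leq j\leq N$. Then
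\[
e_{N+1}\leq C_*K'\,t_{N+1}^s,\qquad\text{where}\quad K'=1+|J|_s+K^2\tau^{\sigma+1/4-s}.
\]
The constant $C_*\geq1$ depends on $\sigma$ and $s$, but not on $J$, $K$, $N$ or $\tau$.
\end{lemma}
\begin{proof}
Fix an integer $m>s$ with $2^{-m}\theta^{-s}\leq1/2$, and put $l=4m$. Let $j\leq N$.

We first estimate $R_j$. Since $2\sigma-1\geq\sigma+1/2$, inequality \eqref{R0} gives
\[
\|R_j\|_0\leq CK^2t_j^{\sigma+1/2}.
\]
By \eqref{vk} and summation of a geometric series, $\|f_j\|_{l+1}$ and $\|f_{j+1}\|_{l+1}$ are at most $CKt_j^{\sigma-l-1/2}$. We bound the three terms of $R_j=J_{j+1}-J_j-S_{t_j}E_j$ separately, by \eqref{Jhigh} and \eqref{S0}, and obtain
\[
\|R_j\|_l\leq CKt_j^{\sigma-l-1/2}.
\]
For $0\leq k\leq m$ we have $k/l\leq1/4$. So \eqref{interp} and $t_j\leq\tau$ yield
\begin{equation}\label{Rk}
\|R_j\|_k\leq CK^2t_j^{\sigma+1/2-k-k/l}\leq CK^2t_j^{\sigma+1/4-k}\leq CK't_j^{s-k}.
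\end{equation}

Next we estimate $J_j$. Apply \eqref{S3}, \eqref{S1} and \eqref{Rk} to the three terms of \eqref{recJ}. Since $\|J_j\|_0\leq C$, this gives
\[
\|J_{j+1}\|_m\leq\gamma^m\|J_j\|_m+CK't_j^{s-m}.
\]
Put $y_j=t_j^{m-s}\|J_j\|_m$. As $\gamma^m\theta^{m-s}=2^{-m}\theta^{-s}\leq1/2$, we get $y_{j+1}\leq\frac12y_j+CK'$. Also $y_0\leq\|\Jst\|_m$. Hence $y_N\leq CK'$.

Finally, use \eqref{S2} with exponent $s$ for $J$ and with exponent $m$ for $J_N$. By \eqref{recE} and \eqref{Rk}, for $k=0,1$,
\[
\|E_{N+1}\|_k\leq C\bigl(|J|_s+y_N+K'\bigr)t_N^{s-k}\leq C'K't_N^{s-k}.
\]
Since $t_N=t_{N+1}/\theta$, the lemma follows.
\end{proof}

We can now prove the detailed form of Theorem~\ref{main}.

\begin{thm}\label{full}
Let $M$ be as in Theorem~$\ref{main}$, and let $r_0>3/2$, $K_0>0$ and $\eta>0$. There is $\delta_0>0$ with the following property. If $J$ is a formally integrable almost complex structure on $\ov M$ with
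\[
|J|_{r_0}\leq K_0,\qquad\|J-\Jst\|_1\leq\delta_0,
\]
then there is a vector field $f$ with $\|f\|_2\leq\eta$ such that $F=\exp f$ embeds $\ov M$ into $\cM$ and $F^*\Jst=J$. If $r_0\leq r\leq\infty$ and $J\in\La^r(M)$, then $F\in\La^{r+1/2}(M)$. The same $\delta_0$ can be used for all sufficiently small $C^2$ perturbations of $M$.
\end{thm}
\begin{proof}
\emph{Convergence.} Let $C_*$ be the constant of Lemma~\ref{gain} for $\sigma=s=r_0$, and let $C_2$ be the constant in \eqref{vk}. Put $K=C_*(2+K_0)$. Choose $\tau$ so small that
\begin{equation}\label{tau}
K^2\tau^{1/4}\leq1,\qquad K\tau^{r_0}\leq\ve_1,\qquad C_2K\sum_{j\geq0}t_j^{r_0-3/2}\leq\min(\ve_1,\eta).
\end{equation}
This is possible because $r_0>3/2$. Take $\delta_0=\tau^{r_0}/2$, so that $e_0\leq Kt_0^{r_0}$.

Suppose that the steps before $N$ are defined and that $e_j\leq Kt_j^{r_0}$ for $j\leq N$. By \eqref{tau} and \eqref{vk}, we have $\|E_N\|_0\leq\ve_1$ and
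\[
\|f_{N+1}\|_2\leq\sum_{j\leq N}\|v_j\|_2\leq\min(\ve_1,\eta).
\]
So step $N$ is defined. Lemma~\ref{gain} applies with $K'\leq2+K_0$ and gives $e_{N+1}\leq Kt_{N+1}^{r_0}$. By induction all steps are defined, $f=\sum v_j$ converges in $C^2(\ov M)$, and $E_j\to0$ uniformly. Hence $\cJ(f)=J$ and $\|f\|_2\leq\min(\ve_1,\eta)$. In particular, $F$ is an embedding.

\emph{Regularity.} Let $J\in\La^r(M)$ with $r_0\leq r<\infty$, and keep the sequence just constructed. If $e_j=O(t_j^\sigma)$ for some $\sigma\in[r_0,r]$, then Lemma~\ref{gain} gives $e_j=O(t_j^s)$ with $s=\min(\sigma+1/4,r)$. No smallness is needed for this. After finitely many applications, $e_j=O(t_j^r)$. By \eqref{vk},
\[
\|v_j\|_k=O(t_j^{r+1/2-k})\qquad\text{for every }k\geq1.
\]
Lemma~\ref{series} shows that $f$, and hence $F$, is in $\La^{r+1/2}(M)$. Since $f$ does not depend on $r$, the case $r=\infty$ follows.

\emph{Stability.} Let $M'$ be a small $C^2$ perturbation of $M$. The charts and the operators $S_t$ serve for $M'$ as well. The constants of Section~\ref{sec:prelim} depend otherwise only on the Lipschitz character of the domain. If $\ve_1$ is small, the domains $(\exp f)(M')$ are again small perturbations of $M$, so Theorem~\ref{linear} holds on them with the same constant. Thus all constants used to choose $\delta_0$ are uniform in $M'$.
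\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Define $J$ by \eqref{JA}. When $|A|_{r_0}$ is small, the Neumann series gives $|J-\Jst|_{r_0}\leq C|A|_{r_0}$. Also $J\in\La^r(M)$ whenever $A\in\La^r(M)$. Apply Theorem~\ref{full} with $K_0=|\Jst|_{r_0}+1$.
\end{proof}

\begin{rem}
The detailed theorem in \cite[Thm.~8.2]{GS1} has a different smallness hypothesis. It implies that $\|A\|_0\leq Ct^\beta$ and $|A|_2\leq Ct^{-1}$ for some sufficiently small $t$, with an exponent $\beta$ that may be chosen. For $\beta=8$, interpolation gives $|A|_{7/4}\leq C\|A\|_0^{1/8}|A|_2^{7/8}\leq C't^{1/8}$. So that version also follows from Theorem~\ref{full}, with $r_0=7/4$.
\end{rem}

\end{document}
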